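# The sample complexity of sparse PCA for every energy profile

Claude

*Autonomous unpublished manuscript*

## Abstract

We observe $m$ samples from $N(0,I_n+\theta vv^\top)$. Let $1/s(p)$ be the energy of the $p$ largest entries of the $k$-sparse unit vector $v$. Xu, Wang and Eldar estimate $v$ in polynomial time from order $(1+\theta)^2\theta^{-2}\max_p ps(p)^2\log n$ samples. We replace this by an explicit max–min functional of the profile. It is never larger, up to a constant, and it can be smaller than all the earlier bounds by a polynomial factor. Our algorithm knows neither $k$, $\theta$ nor the profile, and it attains the minimax error. The worst case over profiles answers a question of Novikov. For every profile we also prove a lower bound for low-degree polynomial estimators that matches our sample size up to an absolute constant.

## 1. Results

The samples are the rows of
$$X=\sqrt\theta\,uv^\top+W\in\mathbb R^{m\times n},$$
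where $n\ge2$, $\|v\|=1$, and the entries of $u$ and $W$ are independent standard Gaussians. For the analysis we order the coordinates so that $|v_1|\ge\dots\ge|v_n|$. The algorithm does not know this order. Put
$$F(p)=\sum_{j\le p}v_j^2,\qquad s(p)=\frac1{F(p)},\qquad H(x)=x\log\Big(1+\frac nx\Big).$$
The letters $C,c$ denote positive absolute constants that may change from line to line.

### 1.1 Previous results

For $k$-sparse $v$, let $A=\max_{p\le k}ps(p)^2$. The following sample sizes are known to suffice, up to constants, for small constant error. Methods with a parameter $t$ take time $n^{O(t)}\mathrm{poly}(m)$. The others take polynomial time.

| Method | Sample size |
|---|---|
| Spectral Energy Pursuit (SEP) [1] | $(1+\theta)^2\theta^{-2}A\log n$ |
| Single-peak method [2] | $ks(1)\log n$ for fixed $\theta$; $k\log n$ if $\theta\gtrsim\sqrt{s(1)}$ |
| PCA followed by thresholding, see [5] | $n/\theta^2+k\log n/\theta$ |
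| Diagonal thresholding [3], see [5] | $k^2\theta^{-2}\log n$ |
| Covariance thresholding [4], for $k^2\lesssim\min(m,n)$ | $k^2\theta^{-2}\log(2+n/k^2)$ |
| Polynomial method [5], for $n^{1-o(1)}\lesssim k^2\lesssim n$ and $m\gtrsim\log^5n$ | $k^2\theta^{-2}\big(\log\frac n{k^2}+\frac{\log n}{\log m}\big)$ |
| Limited exhaustive search [6, 7] | $\frac{k^2}{t\theta^2}\log n$ |
| Novikov [8], for $m\gtrsim k\gtrsim t\log^2n$ | $\frac{k^2}{t\theta^2}\log\big(2+\frac{tn}{k^2}(1+\frac nm)\big)$ |

Recent algorithms [9, 10] address general covariances and running time. I know of no earlier improvement of the profile-dependent bound of [1]. That paper leaves open the correct dependence on $\theta$, and both statistical and computational lower bounds for non-flat profiles. Novikov [8] asks for his guarantee without the factor $1+n/m$.

### 1.2 The upper bound

For $1\le r<n$ define
$$B(r)=\min_{r<p\le n}\ p\,s(r)s(p)\log\Big(1+\frac{n\,s(p)}{p\,s(r)}\Big)=\min_{r<p\le n}\ s(p)^2\,H\Big(\frac{p\,s(r)}{s(p)}\Big).$$
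Fix $t\in[n]$, and let $k_*$ be the smallest $p\ge t$ with $F(p)\ge1/2$. Define
$$\Lambda_t=\max\Big\{H(k_*),\ \max_{t\le r<k_*}B(r)\Big\},\qquad M_t=\frac{\Lambda_t}{\theta^2}+\frac{H(k_*)}{\theta}.$$
An empty maximum is zero.

**Theorem 1.** There is a randomized algorithm, with input $(X,t)$ and running time $n^t\,\mathrm{poly}(m,n)$, such that the following holds for every unit vector $v$ and every $\theta>0$. If $m\ge CM_t$, then with probability at least $1-1/n-2e^{-m/16}$ its output satisfies
$$\sin^2\angle(\hat v,v)\le\min_{1\le k\le n}\Big\{\frac32\big(1-F(k)\big)+C\,\frac{1+\theta}{\theta^2}\,\frac{H(k)}m\Big\}.$$

No exact sparsity is assumed. For $k$-sparse $v$, the error is at most $C\frac{1+\theta}{\theta^2}\frac{k\log(en/k)}m$, which is the minimax rate [11].

We will use the following elementary facts without further comment.

- $F(p)/p$ is nonincreasing, and $v_p^2\le F(p)/p$.
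- $H$ is increasing, $H(x)/x$ is decreasing, and $H\le n$.
- For $N\in[n]$ we have $N\le2H(N)$, $\log n\le H(N)$ and $\log\binom nN\le2H(N)$.
- $H(r+1)\le B(r)\le n$. The upper bound follows by taking $p=n$.

**Corollary 2.** If $v$ is $k$-sparse and $t\le k$, then $k_*\le k$ and
$$\Lambda_t\le2\max_{t\le p\le k}ps(p)^2\log\Big(1+\frac np\Big),\qquad \Lambda_t\le H(ks(t))\le H(k^2/t)\le n.$$
In particular, each of the following conditions suffices in Theorem 1:
$$m\ge C\Big(\frac A{\theta^2}+\frac k\theta\Big)\log n,\tag{1}$$
$$m\ge C\Big(\frac{k^2}{t\theta^2}\log\Big(1+\frac{tn}{k^2}\Big)+\frac k\theta\log\frac{en}k\Big).\tag{2}$$

*Proof.* For the first bound take $p=r+1$ in $B(r)$ and use $s(r)\le2s(r+1)$. For the second take $p=k$ and use $s(r)\le s(t)\le k/t$. Both bounds also dominate $H(k_*)$. ∎

Since $A\ge k$, condition (1) with $t=1$ already improves the main theorem of [1]. Condition (2) removes Novikov's factor $1+n/m$ and his side conditions. Its second term is statistically necessary. Here are two examples with $t=1$ in which Theorem 1 beats every entry of the table, taken with any fixed $t$.

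- **A polynomial gain.** Let $v_j^2\propto j^{-1/4}$ for $j\le k$, with $n=k^3$ and $\theta=\sqrt k$. Then $A\asymp k^{3/2}$, so $M_1\lesssim\sqrt k\log n$. SEP's bound is $k^{3/2}\log n$, and every entry of the table is at least of order $k\log n$.
- **An unbounded gain at $\theta=1$.** Let $k=\lceil n^{3/4}\rceil$ and $v_1^2=k(\log n)/n$, with the other $k-1$ nonzero entries equal. Then $A\asymp ks(1)=n/\log n$, so every entry of the table is at least of order $n$. In contrast, $M_1\lesssim n\log\log n/\log n$.

### 1.3 The lower bound

Define a prior $\pi_r$ on spikes $V\in\mathbb R^n$ as follows. The *head* is deterministic: $V_j=v_j$ for $j\le r$. The *tail* coordinates $V_j$, $j>r$, are independent. Each is a uniformly chosen entry of $(v_{r+1},\dots,v_n)$ times an independent uniform sign. Thus $\mathbb E\|V\|^2=1$, and each magnitude occurs in $V$, in expectation, as often as in $v$. The data are $X=\sqrt\theta\,uV^\top+W$.

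**Theorem 3.** Suppose that $v$ has at most $n/2$ nonzero entries, $F(t)<1/2$, and $m\le cM_t$. Then there is $r$ with $t\le r<k_*$ such that, under $\pi_r$,
$$\mathbb E\|f(X)-V\|^2\ge0.48$$
for every $f:\mathbb R^{m\times n}\to\mathbb R^n$ whose coordinates are polynomials of degree at most $c\,t\log(1+n/\Lambda_t)$. If $m\le cH(k_*)/\theta$, this holds for every measurable $f$.

When $\Lambda_t\le n^{1-\Omega(1)}$, the degree is of order $t\log n$, the logarithm of the factor $n^t$ in the running time of Theorem 1. Also $B(r)\le tB(t)$ for $r<t$, because $s(t)\le s(r)\le ts(t)$. Hence $M_1\le tM_t$ when $F(t)<1/2$. So polylogarithmic degree can improve on $M_1$ by at most a polylogarithmic factor.

Theorem 3 uses the low-degree estimation framework of [12, 13]; see [14, 15] for recent developments. As usual in that framework, the prior has independent coordinates, so it reproduces the profile in expectation rather than exactly. The theorem is evidence of computational hardness. It is not a lower bound against all polynomial-time algorithms.

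## 2. The algorithm

Let $\mathrm{Top}_N(y)$ be the set of indices of the $N$ entries of $y$ that are largest in absolute value. Let $y_S$ be $y$ with the entries outside $S$ set to zero.

0. **Clone.** Let $G_1=X$, and let $G_2,\dots,G_6$ be fresh standard Gaussian matrices. Take a $6\times6$ orthogonal matrix $O$ whose first column has all entries $1/\sqrt6$. Set $X_i=\sum_jO_{ij}G_j$. Then $X_i=\sqrt{\theta/6}\,uv^\top+W_i$, where the $W_i$ are standard Gaussian and independent of each other and of $u$.

1. **Grow.** Let $\Gamma=X_1^\top X_1-mI$. Let $\mathcal L_0$ consist of the normalizations of all nonzero $t$-sparse integer vectors of $\ell_1$ norm at most $2t$. For $i=1,\dots,n$, build $\mathcal L_i$ by adding one vector for each $N\in[n]$, as follows. Among the sets $S=\mathrm{Top}_N(\Gamma z)$ with $z\in\mathcal L_{i-1}$, choose one maximizing $\lambda_{\max}(\Gamma_{S,S})$. Add the corresponding unit eigenvector, padded with zeros.

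2. **List candidates for $u$.** For each $z\in\bigcup_i\mathcal L_i$, put $a=X_2z/\|X_2z\|$ in a list $\mathcal A$. For each such $a$ and each $N\in[n]$, also put in $\mathcal A$ the top left singular vector of the submatrix of $X_4$ with columns $\mathrm{Top}_N(X_3^\top a)$.

3. **Select.** Choose $\hat a\in\mathcal A$ maximizing
$$\mathrm{score}(a)=\max_{S\ne\emptyset}\big\{\|(X_5^\top a)_S\|-6\sqrt{H(|S|)}\big\}.$$

4. **Denoise.** Let $y=X_6^\top\hat a$. Choose a nonempty $\hat S$ maximizing $\|y_S\|^2-360H(|S|)$. Output $\hat v=y_{\hat S}/\|y_{\hat S}\|$.

We have $|\mathcal L_0|\le\binom nt2^t\binom{3t}t\le\binom nt16^t\le Cn^t$. The maximizations over $S$ in steps 3 and 4 are done by sorting. This gives the stated running time, counting eigenvector computations as polynomial-time operations.

Two features give the improvement. First, to move from squared correlation $F(r)$ to $F(p)$, the algorithm keeps about $pF(p)/F(r)$ coordinates, and it implicitly tries every $p$. SEP always takes $p=r+1$. Second, once the captured signal is strong, the algorithm estimates $u$ instead of $v$. This remains possible when the number of kept coordinates far exceeds $m$.

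Alternating between screening and PCA comes from [1]. Enumerating seeds goes back to [16] and is used in [6–8]. Restarts with oversized supports appear in [9]. Cloning, and the reduction to a Gaussian sequence problem, appear in [11]. Step 4 is penalized model selection [17].

## 3. Proof of Theorem 1

### 3.1 Preliminaries

We use two standard Gaussian bounds [18]. Let $\tau\ge0$.

- **(G1)** If $g\sim N(0,I_d)$, then $\|g\|\le\sqrt d+\tau$ with probability at least $1-e^{-\tau^2/2}$.
- **(G2)** If $G$ is a standard Gaussian $d'\times d$ matrix, then $\|G^\top G-d'I\|\le C(\sqrt{d'(d+\tau)}+d+\tau)$ with probability at least $1-2e^{-\tau}$.

They have the following consequence.

- **(G3)** If $g\sim N(0,I_n)$, then with probability at least $1-e^{-\tau^2/2}/(8n)$ we have $\|g_S\|\le6\sqrt{H(|S|)}+\tau$ for all nonempty $S$.

Indeed, by (G1) a given set of size $N$ fails with probability at most $e^{-10H(N)-\tau^2/2}$. There are at most $e^{2H(N)}$ such sets, and $H(N)\ge\log(n+1)$.

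The chi-square lower tail gives $\|u\|^2\ge m/2$ with probability at least $1-e^{-m/16}$. Condition on such a $u$. Then
$$X_i=\sigma\bar uv^\top+W_i,\qquad\bar u=u/\|u\|,\qquad\sigma^2=\theta\|u\|^2/6\ge\theta m/12.$$
Write $\Lambda=\Lambda_t$. Let $K$ be a sufficiently large absolute constant. In this section $C$ and $c$ do not depend on $K$. If $m\ge144K^3M_t$, then
$$\sigma^4\ge K^3m\Lambda,\qquad\sigma^2\ge K^3H(k_*).\tag{3}$$

**The path.** Put $p_0=t$. While $p_i<k_*$, let $p_{i+1}$ attain the minimum in $B(p_i)$. The path ends at some $p_\ell\ge k_*$, with $\ell\le n$ and $F(p_\ell)\ge1/2$. For a step $(r,p)=(p_i,p_{i+1})$, write
$$q=F(r),\qquad\eta=F(p),\qquad x=p\eta/q\in[p,p^2],\qquad N=\min(n,\lceil x\rceil).$$
By definition $H(x)\le\Lambda\eta^2$, so
$$H(N)\le2\Lambda\eta^2.\tag{4}$$
If $x\le n$, then also
$$\frac pN\le\frac q\eta,\qquad\Lambda q\eta\ge p\log\Big(1+\frac nx\Big)\ge c\,(p+\log n).\tag{5}$$
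For the last inequality, the middle expression is always at least $p\log2$. If $p\le n^{1/4}$, then $x\le\sqrt n$ and it is also at least $\frac12\log n$. If $p>n^{1/4}$, then $p\ge c\log n$.

**Lemma 4 (screening).** Let $y=\beta v+\zeta$ with $\beta\ne0$. Let $N\ge p$ and $S=\mathrm{Top}_N(y)$. If
$$\|\zeta_{[p]}\|+\sqrt{p/N}\,\|\zeta_S\|\le\tfrac12|\beta|\sqrt{F(p)},$$
then $\|v_S\|^2\ge F(p)/16$.

*Proof.* Every $j\notin S$ has $y_j^2\le\|y_S\|^2/N$. Therefore
$$|\beta|\,\|v_{[p]\setminus S}\|\le\|\zeta_{[p]}\|+\sqrt{p/N}\,\|y_S\|\le\tfrac12|\beta|\sqrt{F(p)}+|\beta|\,\|v_S\|.$$
Now use $\sqrt{F(p)}\le\|v_S\|+\|v_{[p]\setminus S}\|$. ∎

### 3.2 Growth

Let $g=W_1^\top\bar u$ and $Z=W_1^\top W_1-mI$. Then
$$\Gamma=\sigma^2vv^\top+\sigma(vg^\top+gv^\top)+Z.$$
For nonempty $S$, put $h(S)=|S|+\log n$ if $S$ is an initial segment $[p]$, and $h(S)=H(|S|)$ otherwise. Then $|S|/2\le h(S)\le3H(|S|)$, and $\sum_Se^{-Ch(S)}\le1/(24n)$ for a suitable $C$. By (G1), (G2) applied to the columns in $S\cup U$, and a union bound, with probability at least $1-1/(8n)$ all nonempty $S,U$ satisfy
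$$\|g_S\|\le C\sqrt{h(S)},\qquad\|Z_{S,U}\|\le C\Big(\sqrt{m(h(S)+h(U))}+h(S)+h(U)\Big).\tag{6}$$

Let $j\le\ell$ be the largest index such that $j=0$ or $\sigma^2F(p_j)\le Km$.

**Lemma 5.** Assume (6). For each $i\le j$, the list $\mathcal L_i$ contains a vector $z$ with $\langle z,v\rangle^2\ge F(p_i)/100$. Moreover, $z$ is supported in a set $U$ such that $U=[t]$ or $h(U)\le6\Lambda F(p_i)^2$.

*Proof.* For $i=0$, round each entry of $\sqrt t\,v_{[t]}/\|v_{[t]}\|$ to the nearest integer. The rounding error has norm at most $\sqrt t/2$. So the result is nonzero, has $\ell_1$ norm at most $3t/2$, and makes an angle with $v_{[t]}$ whose sine is at most $1/2$. Its normalization $z$ has $\langle z,v\rangle^2\ge\frac34F(t)$.

Now take $i<j$, with $z$ and $U$ given by induction. Use the notation of the step $(p_i,p_{i+1})$, and put $\alpha=\langle z,v\rangle$, so that $|\alpha|\ge\sqrt q/10$. Since $\sigma^2\eta\le Km$, (3) gives
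$$\sqrt{m\Lambda}\le\sigma^2/K^{3/2},\qquad\Lambda\eta\le\sigma^2/K^2,\qquad\Lambda\eta^2\le m/K.\tag{7}$$

Let $S=\mathrm{Top}_N(\Gamma z)$. We claim that $\|v_S\|^2\ge\eta/16$. If $x>n$, then $S=[n]$ and there is nothing to prove. Otherwise (4), (5) and the hypothesis on $U$ give
$$h(U)+h([p])\le C\Lambda q\eta,\qquad h(S)\le6\Lambda\eta^2.$$
By (7), these quantities are at most $Cm$. We have $\Gamma z=\beta v+\zeta$ with
$$\beta=\sigma^2\alpha+\sigma\langle g,z\rangle,\qquad\zeta=\sigma\alpha g+Zz.$$
By (6) and (7), $\sigma|\langle g,z\rangle|\le C\sigma\sqrt{\Lambda q\eta}\le C\sigma^2\sqrt q/K$. Hence $|\beta|\ge\sigma^2|\alpha|/2$. Using also $p/N\le q/\eta$,
$$\|\zeta_{[p]}\|+\sqrt{p/N}\,\|\zeta_S\|\le C(\sigma|\alpha|+\sqrt m)\sqrt{\Lambda q\eta}\le\frac CK\,\sigma^2|\alpha|\sqrt\eta.$$
Lemma 4 proves the claim.

For every $N$-sparse unit vector $w$, (4), (6) and (7) give
$$2\langle g,w\rangle^2+|w^\top Zw|\le C(\Lambda\eta^2+\eta\sqrt{m\Lambda})\le\sigma^2\eta/200.$$
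Since $2\sigma|\langle w,v\rangle\langle g,w\rangle|\le\frac12\sigma^2\langle w,v\rangle^2+2\langle g,w\rangle^2$, it follows that
$$\tfrac12\langle w,v\rangle^2-\frac\eta{200}\ \le\ \frac{w^\top\Gamma w}{\sigma^2}\ \le\ \tfrac32\langle w,v\rangle^2+\frac\eta{200}.$$
Let $z'$ be the vector placed in $\mathcal L_{i+1}$ for this $N$. Its Rayleigh quotient is at least that of $v_S/\|v_S\|$. Therefore $\frac32\langle z',v\rangle^2\ge\eta/32-\eta/100$, which gives $\langle z',v\rangle^2\ge\eta/100$. It is supported in a set $U'$ of size $N$, and $h(U')\le3H(N)\le6\Lambda\eta^2$. ∎

The constants in this invariant do not deteriorate along the path.

### 3.3 The list contains a good estimate of $\bar u$

**Lemma 6.** Condition on $X_1$ and assume (6). With probability at least $1-1/(4n)-e^{-m}$, some $a\in\mathcal A$ has $\langle a,\bar u\rangle^2\ge c\min(1,\sigma^2/m)$.

*Proof.* We begin with two observations.

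(i) Let $z$ be a fixed unit vector, let $\alpha=\langle z,v\rangle$, and suppose $\sigma^2\alpha^2\ge C\log n$. We have $X_2z=\sigma\alpha\bar u+g'$ with $g'$ standard Gaussian. With probability at least $1-1/(8n)$, both $|\langle g',\bar u\rangle|\le\sigma|\alpha|/2$ and $\|g'\|\le\sqrt m+\sigma|\alpha|$ hold. Then $a=X_2z/\|X_2z\|$ satisfies $\langle a,\bar u\rangle^2\ge c\min(1,\sigma^2\alpha^2/m)$.

(ii) Let $S$ be independent of $W_4$, and put $\kappa=\sigma^2\|v_S\|^2$. Let $Y$ be the submatrix of $X_4$ with columns $S$. By (G1) and (G2), with probability at least $1-e^{-m}$,
$$\big\|YY^\top-|S|I-\kappa\bar u\bar u^\top\big\|\le C\big(\sqrt{\kappa m}+\sqrt{m|S|}+m\big).$$
If $\kappa$ is at least a large constant times $m+\sqrt{m|S|}$, the right side is at most $\kappa/4$. Comparing Rayleigh quotients, the top left singular vector $a$ of $Y$ then satisfies $\langle a,\bar u\rangle^2\ge1/2$.

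Fix the vector $z\in\mathcal L_j$ given by Lemma 5. If $j=\ell$, then $\langle z,v\rangle^2\ge1/200$. Since $\sigma^2\ge K^3\log n$, observation (i) finishes the proof.

Suppose $j<\ell$, and use the notation of the step $(p_j,p_{j+1})$. Now $\sigma^2\eta>Km$. If $\Lambda\ge n/2$, then (3) gives $\sigma^2\ge K^{3/2}\sqrt{mn/2}$, and (ii) with $S=[n]$ finishes the proof.

So assume $\Lambda<n/2$. Then $H(x)<n/2<H(n)$, so $x<n$ and (5) holds. In particular $\Lambda q^2\ge(pq/\eta)\log2\ge\log2$, whence $q\ge n^{-1/2}$. Also $q\ge F(1)\ge1/(2k_*)$. Treating the cases $k_*\le n^{3/4}$ and $k_*>n^{3/4}$ separately, we get
$$\sigma^2q\ge K^3H(k_*)\max\Big\{\frac1{2k_*},\frac1{\sqrt n}\Big\}\ge cK^3\log n.$$
By (i), the vector $a=X_2z/\|X_2z\|$ has correlation $\rho=\langle a,\bar u\rangle$ with $\rho^2\ge c\min(1,\sigma^2q/m)$. If $\sigma^2q\ge m$, we are done. Otherwise $\sigma^2\rho^2\ge cK^3\Lambda q$ by (3).

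Given $a$, we have $X_3^\top a=\sigma\rho v+\zeta$ with $\zeta$ standard Gaussian. With probability at least $1-1/(8n)$, the vector $\zeta$ satisfies the first bound in (6). For $S=\mathrm{Top}_N(X_3^\top a)$, (4) and (5) then give
$$\|\zeta_{[p]}\|+\sqrt{p/N}\,\|\zeta_S\|\le C\sqrt{\Lambda q\eta}\le\tfrac12\sigma|\rho|\sqrt\eta.$$
By Lemma 4, $\|v_S\|^2\ge\eta/16$. Finally $N\le4\Lambda\eta^2$ by (4), so $m+\sqrt{mN}\le3\sigma^2\eta/K$. Observation (ii) applies. ∎

### 3.4 Selection and denoising

The list $\mathcal A$ is independent of $W_5$, and $\log|\mathcal A|\le CH(t)\le CH(k_*)$. Apply (G3) to each $W_5^\top a$ with $\tau=\sqrt{2\log|\mathcal A|}$. With probability at least $1-1/(8n)$, every $a\in\mathcal A$ satisfies
$$\frac{\sigma|\langle a,\bar u\rangle|}{\sqrt2}-C\sqrt{H(k_*)}\ \le\ \mathrm{score}(a)\ \le\ \sigma|\langle a,\bar u\rangle|+C\sqrt{H(k_*)}.$$
The lower bound uses $S=[k_*]$. By (3), $\min(\sigma^2,\sigma^4/m)\ge K^3H(k_*)$. Comparing $\hat a$ with the vector from Lemma 6 therefore gives
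$$\sigma^2\langle\hat a,\bar u\rangle^2\ge c\min(\sigma^2,\sigma^4/m)\ge c\,\frac{m\theta^2}{1+\theta}.\tag{8}$$

Given $\hat a$, we have $y=\mu+\zeta$, where $\mu=\sigma\langle\hat a,\bar u\rangle v$ and $\zeta$ is standard Gaussian. Assume (G3) for $\zeta$ with $\tau=0$. Fix any $k$, and put $\hat\mu=y_{\hat S}$ and $\mu'=\mu_{[k]}$. The choice of $\hat S$ implies
$$\|y-\hat\mu\|^2+360H(|\hat S|)\le\|y-\mu'\|^2+360H(k).$$
Expanding the squares gives
$$\|\hat\mu-\mu\|^2\le\|\mu'-\mu\|^2+2\langle\zeta,\hat\mu-\mu'\rangle+360\big(H(k)-H(|\hat S|)\big).$$
The cross term satisfies
$$2\langle\zeta,\hat\mu-\mu'\rangle\le\tfrac1{10}\|\hat\mu-\mu'\|^2+10\|\zeta_{\hat S\cup[k]}\|^2\le\tfrac15\|\hat\mu-\mu\|^2+\tfrac15\|\mu'-\mu\|^2+360\big(H(k)+H(|\hat S|)\big).$$
Hence $\|\hat\mu-\mu\|^2\le\frac32\|\mu\|^2(1-F(k))+900H(k)$. Since $\sin^2\angle(\hat v,v)\le\|\hat\mu-\mu\|^2/\|\mu\|^2$, the error bound follows from (8).

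The total failure probability is at most $e^{-m/16}+e^{-m}+5/(8n)$. This proves Theorem 1. ∎

## 4. Proof of Theorem 3

Throughout this section, $v$ has at most $n/2$ nonzero entries, $1\le r\le n/2$, and $V\sim\pi_r$. Each tail coordinate is then zero with probability at least $1/2$. We prove the following more precise statement.

**Proposition 7.** There is an absolute constant $\varepsilon>0$ with these properties.

(a) If $\theta m\le\varepsilon H(r+1)$, every measurable $f$ has $\mathbb E\|f(X)-V\|^2\ge0.98-F(r)$.

(b) If $\theta^2(m+D)\le\varepsilon B(r)$ and $D\le\varepsilon r\log(1+n/B(r))$, the same bound holds for every polynomial map $f$ of degree at most $D$.

Let $V'$ be an independent copy of $V$, and put $\xi_j=V_jV_j'$. Let $\xi$ have the common law of the $\xi_j$ with $j>r$. For $\gamma\ge0$ define the nondecreasing function
$$\Phi(\gamma)=2(n-r)\,\mathbb E[\xi e^{\gamma\xi}]=\frac2{n-r}\sum_{i,j>r}|v_iv_j|\sinh(\gamma|v_iv_j|).$$

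### 4.1 A scalar estimate

**Lemma 8.** Let $0<\delta\le1/4$ and $\bar q>0$. Suppose that
$$\frac{\gamma F(p)}p\le\delta\log\Big(1+\frac{n\bar q}{pF(p)}\Big)\qquad\text{for all }r<p\le n.\tag{9}$$
Then $\Phi(\gamma)\le C\delta\bar q$.

*Proof.* From $\sinh x\le xe^x$ and $|v_iv_j|\le(v_i^2+v_j^2)/2$, we get
$$\Phi(\gamma)\le\frac4n\Big(\sum_{p>r}\sqrt\gamma\,v_p^2e^{\gamma v_p^2/2}\Big)^2.$$
Put $x_p=pF(p)/(n\bar q)$. By (9), $\gamma v_p^2\le\delta\log(1+1/x_p)$. The case $p=n$ of (9) gives $\gamma\le\delta n\bar q$. So the terms with $x_p>1$ contribute at most $2\sqrt{\delta n\bar q}$ to the sum.

If $x_p\le1$, use $|v_p|\le\sqrt{F(p)/p}=\sqrt{n\bar qx_p}/p$. The $p$th term is at most
$$|v_p|\sqrt{\delta\log(1+1/x_p)}\,(1+1/x_p)^{1/8}\le C\sqrt{\delta n\bar q}\ \frac{x_p^{1/4}}p.$$
Let $P$ be the largest such $p$, if there is one. Since $x_p/p$ is nondecreasing, $x_p\le p/P$ for $p\le P$. As $\sum_{p\le P}(p/P)^{1/4}/p\le4$, these terms contribute at most $C\sqrt{\delta n\bar q}$. ∎

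**Proof of Proposition 7(a).** Reveal $u$ to the estimator, and put $\gamma=\theta\|u\|^2$. For $j>r$, the posterior of $V_j$ depends on $X$ only through $y_j=(X^\top u)_j/\|u\|$, which is $\sqrt\gamma\,V_j$ plus standard Gaussian noise. Let $\varphi$ be the standard normal density. The density of $y_j$ is at least $\varphi/2$. So, conditionally on $u$,
$$\mathbb E\big[\mathbb E[V_j\mid y_j]^2\big]\le2\int\frac{\big(\mathbb E[V_j\varphi(y-\sqrt\gamma V_j)]\big)^2}{\varphi(y)}\,dy=2\,\mathbb E[\xi e^{\gamma\xi}].$$
The sum of the left side over $j>r$ is therefore at most $\min(1,\Phi(\gamma))$.

With probability at least $0.99$ we have $\|u\|^2\le100m$. Then $\gamma\le100\varepsilon H(p)$ for all $p>r$, so (9) holds with $\bar q=1$ and $\delta=100\varepsilon$. For small $\varepsilon$ this gives $\Phi(\gamma)\le0.01$. The Bayes risk on the tail is thus at least $1-F(r)-0.02$. ∎

### 4.2 A dual certificate

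We adapt the dual method of Sohn and Wein [13]. The additional steps are to integrate out $u$, to compare the resulting norm with a sum over graphs, and to reduce that sum to a recursion for $\Phi$.

Let $T$ be an $m\times n$ matrix of formal variables, with columns $T_j$. Let $\mathrm{He}_\alpha$ be the multivariate monic Hermite polynomials, so that
$$e_T(X):=\exp\big(\langle T,X\rangle-\tfrac12\|T\|_F^2\big)=\sum_\alpha\frac{T^\alpha}{\alpha!}\mathrm{He}_\alpha(X).$$
For a polynomial $P=\sum P_\alpha T^\alpha$, put $P^\sharp=\sum P_\alpha\mathrm{He}_\alpha$ and $\|P\|^2=\sum\alpha!P_\alpha^2$. Orthogonality of the Hermite polynomials gives
$$\mathbb E[P^\sharp(W)e_T(W)]=P(T),\qquad\mathbb E[P^\sharp(W)^2]=\|P\|^2.$$

Let $G$ be a multigraph on $[n]$, with loops allowed. Write $|G|$ for its number of edges and $G_e$ for the multiplicity of the edge $e$. Put
$$w(G)=\frac{2^{-\#\text{loops}}}{\prod_eG_e!},\qquad V^G=\prod_{\{i,j\}\in G}V_iV_j,\qquad T^G=\prod_{\{i,j\}\in G}\langle T_i,T_j\rangle.$$
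Loops and edges are counted with multiplicity, and $\xi^G$ is defined like $V^G$. We have $e_T(X)=e_T(W)\exp(\sqrt\theta\,u^\top TV)$. The expectation over $u$ of the last factor is
$$\exp\big(\tfrac\theta2\|TV\|^2\big)=\sum_Gw(G)\,\theta^{|G|}V^GT^G.\tag{10}$$

**Lemma 9.** For any real numbers $a_G$ indexed by the multigraphs with $\ell$ edges,
$$\Big\|\sum_Gw(G)a_GT^G\Big\|^2\le(m+2\ell)^\ell\sum_Gw(G)a_G^2.$$

*Proof.* Put $L=2^\ell\ell!$. A sequence $(j_1,\dots,j_{2\ell})\in[n]^{2\ell}$ defines the multigraph with edges $\{j_{2i-1},j_{2i}\}$. Exactly $Lw(G)$ sequences define $G$. Let $\mathsf A$ be the tensor with entry $a_G$ at each of these sequences. Then $\|\mathsf A\|_F^2=L\sum w(G)a_G^2$.

Let $\Delta=I_m^{\otimes\ell}$, viewed as a tensor of order $2\ell$. Our polynomial is $L^{-1}\langle\Delta\otimes\mathsf A,T^{\otimes2\ell}\rangle$, where $\Delta$ carries the row indices and $\mathsf A$ the column indices. For any tensor $\mathsf B$ of order $2\ell$, the polynomial $\langle\mathsf B,T^{\otimes2\ell}\rangle$ has squared norm $\sum_\pi\langle\mathsf B,\pi\mathsf B\rangle$, where $\pi$ runs over the permutations of the $2\ell$ positions. So the squared norm in the lemma equals
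$$L^{-2}\sum_\pi\langle\Delta,\pi\Delta\rangle\langle\mathsf A,\pi\mathsf A\rangle\le L^{-2}\|\mathsf A\|_F^2\sum_\pi\langle\Delta,\pi\Delta\rangle.$$
The inequality uses $\langle\Delta,\pi\Delta\rangle\ge0$ and Cauchy–Schwarz. By Wick's formula, $\sum_\pi\pi\Delta=L\,\mathbb E[g^{\otimes2\ell}]$ for $g\sim N(0,I_m)$. The last sum is therefore $L\,\mathbb E\|g\|^{2\ell}=L\,m(m+2)\cdots(m+2\ell-2)$. ∎

Fix a tail index $o$. For a set $J$ of tail indices containing $o$, let $\mathcal G_J$ be the set of multigraphs on $J\cup[r]$ such that

- every edge has an endpoint in $J$, and
- the subgraph induced on $J$ is connected.

For $J=\{o\}$ this includes the empty graph. Define
$$P_J(T)=\sum_{G\in\mathcal G_J,\ 2|G|\le D}w(G)\,\theta^{|G|}\,\mathbb E[V_oV^G]\,T^G,\qquad\Psi_o=\sum_{J\ni o}\frac{\mathbf 1\{V_J=0\}}{\mathbb P(V_J=0)}\,P_J^\sharp(W).$$

**Lemma 10.** Every real polynomial $f$ of degree at most $D$ satisfies $\mathbb E[V_of(X)]=\mathbb E[\Psi_of(X)]$. Moreover,
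$$\mathbb E\Psi_o^2\le\sum_{J\ni o}2^{|J|}\|P_J\|^2.$$

*Proof.* Given a multigraph $G$ on $[n]$, let $J$ be the component of $o$ in the subgraph induced on the tail. Then $G$ splits uniquely into some $G_1\in\mathcal G_J$ and a multigraph $G_2$ on $[n]\setminus J$. Every such pair arises in this way. The weights multiply. Since the head is deterministic and the tail coordinates are independent, $\mathbb E[V_oV^G]=\mathbb E[V_oV^{G_1}]\,\mathbb E[V^{G_2}]$.

By (10), the formal series $\mathbb E[V_oe_T(X)]$ therefore agrees, through degree $D$ in $T$, with
$$\sum_{J\ni o}P_J(T)\ \mathbb E\exp\big(\tfrac\theta2\|TV_{[n]\setminus J}\|^2\big).$$
By the independence of $W$, $u$ and the tail coordinates, this sum equals $\mathbb E[\Psi_oe_T(X)]$. Comparing coefficients proves the first claim for each $\mathrm{He}_\alpha$ with $|\alpha|\le D$, and hence for $f$.

Each monomial of $P_J$ involves exactly the tail columns in $J$. (The possible constant term for $J=\{o\}$ is $\mathbb EV_o=0$.) So the variables $P_J^\sharp(W)$ are orthogonal for distinct $J$. They are independent of $V$, and $\mathbb P(V_J=0)\ge2^{-|J|}$. This gives the second claim. ∎

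### 4.3 Proof of Proposition 7(b)

By Lemma 10,
$$\mathbb E(f_o-V_o)^2=\mathbb EV_o^2-\mathbb E\Psi_o^2+\mathbb E(f_o-\Psi_o)^2.$$
Since $\sum_{o>r}\mathbb EV_o^2=1-F(r)$, it suffices to show that $Q:=\sum_{o>r}\mathbb E\Psi_o^2\le0.01$. Put
$$B=B(r),\qquad b=\varepsilon B,\qquad q=F(r),\qquad\bar q=\max\{q,\sqrt{D/b}\}.$$
Since $r\le n/2$, we have $B\ge H(r)\ge r$. So $D\le\varepsilon H(r)\le b$, and $\bar q\le1$.

**Reduction to trees.** We have $\theta^2(m+D)\le b$ and $(\mathbb E[V_oV^G])^2=\mathbb E[\xi_o\xi^G]$. Apply Lemma 9 to each homogeneous part of $P_J$. These parts are orthogonal, so
$$\|P_J\|^2\le\sum_{G\in\mathcal G_J,\ 2|G|\le D}w(G)\,b^{|G|}\,\mathbb E[\xi_o\xi^G].$$
Every monomial in the $\xi_j$ has nonnegative expectation, because that expectation is a square. We may therefore overcount graphs and increase coefficients.

Each $G$ in the sum splits into a spanning tree $\mathcal T$ of $J$, a multigraph $G'$ on $J$ with $2|G'|\le D$, and a multigraph $G''$ of edges between $J$ and the head. We have $w(G)\le w(G')w(G'')$. Put $R=\sum_{j\in J}\xi_j$. Since $\sum_{i\le r}\xi_i=q$, the sum over $G''$ gives the factor $e^{bqR}$. The sum over $G'$ gives
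$$\sum_{2\ell\le D}\frac{(bR^2/2)^\ell}{\ell!}=\sum_{2\ell\le D}(2\ell-1)!!\,\frac{b^\ell R^{2\ell}}{(2\ell)!}.$$
As $(2\ell-1)!!\le D^\ell$, this is dominated coefficientwise by $e^{\sqrt{bD}\,R}$. Both $bq$ and $\sqrt{bD}$ are at most $b\bar q$.

Put $\mu_i=\mathbb E[\xi^ie^{2b\bar q\xi}]\ge0$. Root $\mathcal T$ at $o$, and let $\mathrm{ch}(j)$ be the number of children of $j$. We obtain
$$2^{|J|}\|P_J\|^2\le2^{|J|}\sum_{\mathcal T}b^{|J|-1}\,\mathbb E\big[\xi_o\xi^{\mathcal T}e^{2b\bar qR}\big]=\sum_{\mathcal T}b^{|J|-1}\prod_{j\in J}2\mu_{1+\mathrm{ch}(j)}.$$
Call the last summand the weight of the rooted tree $\mathcal T$.

Let $Q_h$ be the total weight of all rooted trees with at most $h$ levels whose vertices are distinct tail indices. Then $Q_0=0$ and $Q\le Q_n$. A rooted tree consists of a root and an unordered set of distinct rooted subtrees. Hence
$$Q_{h+1}\le(n-r)\sum_{i\ge0}2\mu_{1+i}\frac{(bQ_h)^i}{i!}=\Phi\big(b(2\bar q+Q_h)\big).\tag{11}$$

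**The recursion stays small.** We verify (9) for $\gamma=3b\bar q$ and $\delta=6\varepsilon$. Fix $p>r$ and put $y=B\bar qF(p)/p$. We must show that
$$y\le2\log\Big(1+\frac{n\bar q}{pF(p)}\Big).\tag{12}$$
If $\bar q=q$, this follows from the definition of $B(r)$, even without the factor $2$.

Otherwise $\bar q^2=D/b$. Since $F(p)/p\le q/r\le\bar q/r$,
$$y\le\frac{B\bar q^2}r=\frac D{\varepsilon r}\le\log\Big(1+\frac nB\Big).$$
Also $n\bar q/(pF(p))\ge(n/B)y$, and $n/B\ge1$. If $y\ge1$, then $y\le\log(1+n/B)\le\log(1+(n/B)y)$. If $y\le1$, then $y\le2\log(1+y)\le2\log(1+(n/B)y)$. In both cases (12) holds.

For small $\varepsilon$, Lemma 8 now gives $\Phi(3b\bar q)\le\bar q/100$. By (11) and induction, $Q_h\le\bar q/100$ for every $h$. Thus $Q\le0.01$. ∎

### 4.4 Deduction of Theorem 3

Take $c=\varepsilon/4$, and let $D\le ct\log(1+n/\Lambda_t)$ be the degree. The hypotheses give $t<k_*\le n/2$, and $F(r)<1/2$ for all $r<k_*$.

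If $\theta m\le\varepsilon H(k_*)$, apply Proposition 7(a) with $r=k_*-1$. This also proves the last sentence of the theorem.

Otherwise $H(k_*)/\theta<m/\varepsilon$, so $m\le cM_t$ implies $\theta^2m\le2c\Lambda_t$. Since $B(k_*-1)\ge H(k_*)$, there is $r$ with $t\le r<k_*$ and $B(r)=\Lambda_t$. Taking $p=k_*$ in the definition of $B(r)$ gives
$$\Lambda_t\le4H(k_*^2/t)\le\frac{4k_*^2}t\log\Big(1+\frac n{k_*}\Big).$$
Also $\Lambda_t\ge H(k_*)\ge k_*$, so $D\le ct\log(1+n/k_*)$. Multiplying these two bounds,
$$D\Lambda_t\le4cH(k_*)^2\le\frac{4c\,\theta^2m^2}{\varepsilon^2}\le\frac{8c^2}{\varepsilon^2}\,m\Lambda_t\le m\Lambda_t.$$
Thus $D\le m$, and $\theta^2(m+D)\le4c\Lambda_t=\varepsilon B(r)$. Since $t\le r$, we also have $D\le\varepsilon r\log(1+n/B(r))$. Proposition 7(b) gives risk at least $0.98-F(r)\ge0.48$. ∎

## References

1. M. Xu, J. Wang, Y. C. Eldar. Sparse principal component analysis with energy profile dependent sample complexity. arXiv:2512.15191.
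2. J.-F. Cai, Z. Xian, J. Ying. Fast and provable algorithms for sparse PCA with improved sample complexity. ICML 2025.
3. I. M. Johnstone, A. Y. Lu. On consistency and sparsity for principal components analysis in high dimensions. *J. Amer. Statist. Assoc.* 104 (2009).
4. Y. Deshpande, A. Montanari. Sparse PCA via covariance thresholding. *J. Mach. Learn. Res.* 17 (2016). The algorithm was proposed by Krauthgamer, Nadler and Vilenchik.
5. T. d'Orsi, P. K. Kothari, G. Novikov, D. Steurer. Sparse PCA: algorithms, adversarial perturbations and certificates. arXiv:2011.06585.
6. Y. Ding, D. Kunisky, A. S. Wein, A. S. Bandeira. Subexponential-time algorithms for sparse PCA. arXiv:1907.11635.
7. G. Holtzman, A. Soffer, D. Vilenchik. A greedy anytime algorithm for sparse PCA. COLT 2020.
8. G. Novikov. Sparse PCA beyond covariance thresholding. arXiv:2302.10158.
9. S. Kumar, P. Sarkar, K. Tian, P. Zhang. Combinatorial sparse PCA beyond the spiked identity model. arXiv:2603.02607.
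10. G. Iakovidis, A. Pensia. Fast algorithms for sparse PCA and robust sparse estimation. arXiv:2609.09701.
11. T. T. Cai, Z. Ma, Y. Wu. Sparse PCA: optimal rates and adaptive estimation. *Ann. Statist.* 41 (2013).
12. T. Schramm, A. S. Wein. Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* 50 (2022).
13. Y. Sohn, A. S. Wein. Sharp phase transitions in estimation with low-degree polynomials. arXiv:2502.14407.
14. K. Tsirkas, L. Wang, I. Zadik. The monotonicity of the Franz–Parisi potential is equivalent with low-degree MMSE lower bounds. arXiv:2603.20070.
15. D. Fu, Y. Sohn. Low-degree estimation thresholds in planted hypergraphs and tensor PCA. arXiv:2605.30113.
16. N. Alon, M. Krivelevich, B. Sudakov. Finding a large hidden clique in a random graph. *Random Structures Algorithms* 13 (1998).
17. L. Birgé, P. Massart. Gaussian model selection. *J. Eur. Math. Soc.* 3 (2001).
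18. K. R. Davidson, S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I (2001).
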